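\documentclass[pra,onecolumn,amsmath,amssymb,aps,nofootinbib]{revtex4-2}
\usepackage{amsthm,braket,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Efficient and Minimax-Optimal Quantum Curriculum Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum curriculum learning (Q-CurL) trains a model on easy tasks before a hard one, but its benefit for unitary learning has rested on small simulations. We determine this benefit for circuits of any size. The target is an arbitrary $Q$-qubit circuit with $M$ layers of continuous two-qubit gates. The tasks are its truncations, and task $m$ supplies $N_m$ single-copy examples with random product inputs. We give a polynomial-time learner whose Hilbert-Schmidt loss is $O(\sum_{l}Q/(N_l+\dots+N_M))$, plus a term of higher order in the inverse sample sizes. No learner improves on this rate for brickwork circuits, even with joint measurements and unlimited time. Without the auxiliary tasks, the same problem requires exponential time under a lattice assumption. We also prove that curriculum weights computed before training need exponentially many data on scrambling tasks. We replace them with weights that find a successful curriculum in a shuffled pool of tasks in polynomial time.
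\end{abstract}

\maketitle

\section{Introduction}

Quantum machine learning (QML)~\cite{biamonte} is especially natural when the data are quantum states. A basic instance is unitary learning, where an unknown circuit is reconstructed from its action on a set of inputs. Few data are needed in principle: $\widetilde O(G/\epsilon)$ uses of a circuit with $G$ two-qubit gates determine it to Hilbert-Schmidt (HS) loss $\epsilon$. However, finding the circuit takes exponential time under a cryptographic assumption~\cite{zhao}. Variational training meets this difficulty in the form of barren plateaus and poor local minima~\cite{mcclean,anschuetz}. For general gates, efficient algorithms reach constant depth~\cite{shallow}, or logarithmic depth if the circuit is random~\cite{fgz,ahs}.

In classical machine learning, a curriculum eases a hard problem by presenting simpler material first~\cite{bengio}. Its effect can sometimes be proved. Curricula reduce the training time for parities~\cite{abbe}, and minimax bounds describe the value of auxiliary tasks in linear regression~\cite{kalan,xu}.

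Tran, Endo, and Oshima~\cite{qcurl} brought this idea to quantum data as quantum curriculum learning (Q-CurL); see also Ref.~\cite{recio}. Their task-based method orders auxiliary tasks by kernel density ratios and passes the trained parameters along that order. They observed lower training and test loss for a four-qubit target whose auxiliary tasks were shorter versions of the same circuit. They left two questions open. Can a curriculum be designed to avoid barren plateaus? How does the best achievable accuracy depend on the amounts of auxiliary and main data?

Related work gives partial answers. Layerwise training~\cite{skolik} is a heuristic. Warm starts provably have large gradients, but the good minimum can leave the region covered by the guarantee~\cite{puig}. Convergence along a path of ground-state problems has been proved under an assumed lower bound on the Fisher metric~\cite{zunkovic}. The closest work is that of Li, Yan, Jiang, and Yu~\cite{li}, who reconstruct a circuit over a finite gate set, layer by layer, on a device that can be stopped after any layer. With a finite gate set, each layer can be identified exactly. With continuous gates, each layer inherits the errors of all earlier ones, and a constant amplification per layer would make the cost exponential in the depth.

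We answer both questions for curricula of truncated circuits, in two stages. The first stage learns one layer per task in closed form, and its squared errors only add. It learns every circuit of polynomial depth in polynomial time, even when the useful tasks are shuffled among irrelevant ones (Theorem~\ref{thm:game}). The second stage uses the data of each task to correct all earlier layers. It attains the minimax rate, which we identify through a matching lower bound (Theorem~\ref{thm:minimax}). Neither stage assumes small gates, random gates, or a nondegenerate Fisher metric. To our knowledge, this is the first learner for general deep circuits, with any form of auxiliary data, that is both efficient and statistically optimal.

\section{Method}

\subsection{Task-based Q-CurL}

We consider an even number $Q$ of qubits and put $d=2^Q$. An ansatz is a known sequence $\pi_1,\dots,\pi_M$ of partitions of the qubits into pairs. Layer $l$ is $W_l=\bigotimes_{b\in\pi_l}w_{l,b}$, with arbitrary unknown gates $w_{l,b}\in\mathrm U(4)$. There are $G=QM/2$ gates. Task $\cT_m$ has the target
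\begin{equation}\label{eq:tasks}
V_m=W_1W_2\cdots W_m ,
\end{equation}
and $\cT_M$ is the main task. The benchmark of Ref.~\cite{qcurl} also adds one layer per task. It has a further block common to all tasks, which we omit because a deep unknown block would make even the first task hard.

An \emph{example} of a target $V$ consists of the classical description of an input $\ket\psi$ and one copy of $V\ket\psi$. The inputs are independent product states, with each qubit uniform over the six Pauli eigenstates. The learner has a quantum computer but no other access to the targets.

We write $\langle X,Y\rangle=\tr[X^\dagger Y]/\tr[I]$ and $\|X\|_2^2=\langle X,X\rangle$. The operator, Frobenius, and Euclidean norms are $\|\cdot\|$, $\|\cdot\|_F$, and $|\cdot|$. For a Pauli string or a bit string, $|\cdot|$ is its weight. The HS loss and an associated distance are
\begin{equation}
C(U,V)=1-|\langle U,V\rangle|^2,\qquad D(U,V)=\min_{\varphi}\|U-e^{i\varphi}V\|_2 .
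\end{equation}
Both are invariant under left and right multiplication by unitaries, and $D^2=2-2\sqrt{1-C}\ge C$. All constants below are absolute.

\subsubsection{Design a curriculum via trained-model weights}

The weights of Ref.~\cite{qcurl} are computed from the datasets of two tasks before any training. The following result shows that no weight of this kind scales, whichever kernel is used. It is related to the exponential concentration of quantum kernels~\cite{thanasilp}, but it covers every measurement on the data.

\begin{proposition}\label{prop:nogo}
Let $X_1,\dots,X_L$ be fixed unitaries and let $V$ be Haar random. Draw $n$ examples in total from the targets $VX_1,\dots,VX_L$, with $\kappa$ copies of each output. The joint state of the input descriptions and the outputs is within trace distance $n\sqrt{\kappa/d}$ of a state that does not depend on $X_1,\dots,X_L$.
\end{proposition}

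The proof is in Appendix~\ref{app:nogo}. With subexponential data, two scrambling tasks therefore look the same whether they are identical, one layer apart, or unrelated. If $V$ is a pseudorandom unitary~\cite{jls} and the $X_k$ have polynomial size, the definition of pseudorandomness gives the same conclusion for all polynomial-time weights.

We instead compare a task with a model $U$ that has already been trained. The comparison has two steps.

\emph{Layer fit.} Apply $U^\dagger$ to each output and measure every qubit in a random Pauli basis, as for classical shadows~\cite{hkp}. Let $\ket\varphi$ be the observed product state. For each pair $b$ of the next layer and Pauli strings $P',P$ on $b$ with $P\ne I$, let $\hat\gamma_b(P',P)$ be the sample mean of
\begin{equation}\label{eq:shadow}
3^{|P|+|P'|}\braket{\psi|P|\psi}\braket{\varphi|P'|\varphi}.
\end{equation}
Set $\hat\gamma_b(P',I)=\delta_{P',I}$ and form the estimated Choi state
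$\hat\rho_b=\frac1{16}\sum_{P',P}\hat\gamma_b(P',P)\,P'\otimes P^\top$.
Reshape its top eigenvector into a $4\times4$ matrix, and let $\hat w_b$ be the unitary polar factor of that matrix. The new model is $U\hat W$, where $\hat W=\bigotimes_b\hat w_b$.

\emph{Curriculum weight.} On $n$ fresh examples, apply $(U\hat W)^\dagger$ and measure each qubit in the basis containing its input state. Let $z_i\in\{0,1\}^Q$ mark the qubits that flipped in example $i$, and define
\begin{equation}\label{eq:weight}
c=\frac1n\sum_{i=1}^n\left(-\tfrac12\right)^{|z_i|}.
\end{equation}
This is the estimator of Flammia and O'Donnell~\cite{fo}. For a target $V$, its mean is exactly $1-C(U\hat W,V)$ (Appendix~\ref{app:game}).

The layer fit has the following property.

\begin{lemma}\label{lem:fit}
There are constants $c_0,c_1>0$ such that the following holds. Let $V'$ be any unitary with $\Delta=D(U,V')\le c_0$, let $W$ be a layer with known pairs, and let $0<\xi\le c_0$. Run the layer fit on $O(\xi^{-2}\log(Q/\delta))$ examples of $V'W$. With probability at least $1-\delta$, we have $\hat W=e^{ix}W$ up to a phase, where $x$ is a sum of traceless Hermitian operators on the pairs, and
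\begin{equation}\label{eq:fit}
D(U\hat W,V'W)^2+\tfrac12\|x\|_2^2\le\Delta^2+c_1Q(\xi^2+\Delta^4).
\end{equation}
\end{lemma}

This is an agnostic guarantee in the spirit of Refs.~\cite{wadhwa,bakshi}. Its important feature is the coefficient $1$ in front of $\Delta^2$. To first order, the fit absorbs the part of the inherited error that lies on the pairs and leaves the orthogonal part unchanged. The term $\|x\|_2^2$ also controls the errors of the individual gates, which the second stage needs.

\subsubsection{Q-CurL game for deep circuits}

In the Q-CurL game of Ref.~\cite{qcurl}, the learner has to choose the order of the tasks. In our version it receives a shuffled pool of $L$ tasks and may keep one model for each. The pool contains $\cT_1,\dots,\cT_M$, and the other targets are arbitrary unitaries. Only the main task is identified.

We use dynamic programming. Start with $U_{0,k}=I$ for every task $k$. At depth $m$, for every two tasks $k',k$, fit a layer with pairs $\pi_m$ to task $k$, starting from $U_{m-1,k'}$, and compute its weight. Let $U_{m,k}$ be the candidate of largest weight over $k'$. The output is the depth-$M$ model of the main task, and its chain of predecessors is the curriculum. If the order is known, we simply fit layer $m$ on $\cT_m$ for $m=1,\dots,M$.

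\begin{theorem}\label{thm:game}
Let $\epsilon,\delta\in(0,1/2)$. For every ansatz and every choice of gates, these procedures return a circuit $\hat V$ in the ansatz with $C(\hat V,V_M)\le\epsilon$, with probability at least $1-\delta$. Their running time is polynomial in $G$ and the number of examples.

(a) For a known order, $O((G^2+G/\epsilon)\log(G/\delta))$ examples per task suffice. If each output is independently replaced, with probability $p<1$, by a state independent of the input, this number grows by a factor $(1-p)^{-2}$.

(b) For a shuffled pool, $O(LM(G^2+G/\epsilon)^2\log(LG/\delta))$ examples per task suffice.
\end{theorem}

Appendix~\ref{app:game} proves Lemma~\ref{lem:fit} and Theorem~\ref{thm:game}. Every fit along the curriculum is a closed-form two-qubit problem, so training meets neither barren plateaus nor local minima.

The auxiliary tasks are essential. Suppose that ring learning with errors cannot be solved in quantum subexponential time. Then learning $Q$-qubit circuits of $\widetilde O(g)$ gates to small average-case error takes time $\exp(\Omega(\min\{g,Q\}))$, even with queries~\cite[Theorem~6]{zhao}. For $g=Q$, SWAP routing places these circuits in a brickwork ansatz of depth $\widetilde O(Q^2)$. For that ansatz, the curriculum reduces the learning time from exponential to polynomial.

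\subsection{Fisher-weighted Q-CurL}

With $N$ examples per task and $N$ large, Theorem~\ref{thm:game} gives loss $\widetilde O(G/N)$. This wastes data, because layer $l$ is learned from $\cT_l$ alone although it occurs in all later tasks. Let task $m$ supply $N_m$ examples, and define
\begin{equation}\label{eq:rate}
T_l=N_l+\dots+N_M,\qquad \Sigma=\sum_{l=1}^M\frac{Q}{T_l}.
\end{equation}
We show that $\Sigma$ is the optimal loss. In this subsection the order is known and the data are uncorrupted.

\subsubsection{Full gradient from a single copy}

Reaching $\Sigma$ requires each example to inform all parameters at once. Zhou and Chen~\cite{zhouchen} showed that randomized measurements on a pure state attain the quantum Fisher information matrix up to a constant. However, processing those outcomes involves exponentially small amplitudes, which we do not know how to compute for a deep circuit. We avoid this by first compressing the tangent space of the model into logarithmically many qubits.

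\begin{lemma}\label{lem:grad}
Let a state $\ket\chi$ and Hermitian unitaries $K_1,\dots,K_J$ be given by circuits. Let $A$ be the matrix with columns $-i(I-\ket\chi\!\bra\chi)K_j\ket\chi$, and let $0<\mu\le1$. There is a measurement on one copy of an arbitrary state $\ket\phi$ whose outcome $\hat g\in\mathbb R^J$ satisfies, for all $a\in\mathbb R^J$,
\begin{equation}
\E\,\hat g=\re\big[A^\dagger\ket\phi\braket{\phi|\chi}\big],\qquad
\E\,(a^\top\hat g)^2\le8|Aa|^2+\mu|a|^2 .
\end{equation}
It can be implemented to total variation error $\delta$ in time polynomial in the circuit sizes, $J$, $1/\mu$, and $1/\delta$.
\end{lemma}

The mean is half the gradient of the fidelity with respect to the rotations generated by the $K_j$. The proof, in Appendix~\ref{app:grad}, uses singular value amplification~\cite{gslw}, as do quantum algorithms for the polar decomposition~\cite{quek}.

\subsubsection{Minimax risk of the unitary learning task}

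Let $N=\min_mN_m$. We spend $\lfloor N/2\rfloor$ examples of each task on the layer fits, obtaining $\hat U_m=\hat W_1\cdots\hat W_m$. This leaves $n_m\ge N_m/2$ examples, and we put $t_l=n_l+\dots+n_M$.

Let $P_j$, $j\in I_l$, be the $15Q/2$ nonidentity Pauli strings supported on a pair of $\pi_l$. With $K_j=\hat U_{l-1}P_j\hat U_{l-1}^\dagger$, define for $\theta\in\mathbb R^{15G}$
\begin{equation}
k_l(\theta)=\sum_{j\in I_l}\theta_jK_j,\qquad
S_m(\theta)=\sum_{l\le m}k_l(\theta),\qquad
U_m(\theta)=e^{-ik_1}\cdots e^{-ik_m}\hat U_m .
\end{equation}
The circuit $U_m(\theta)$ lies in the ansatz, since its layers are $\exp(-i\sum_{j\in I_l}\theta_jP_j)\hat W_l$. Let $F_m$ be the real symmetric matrix for which $a^\top F_ma$ is the variance of $S_m(a)$ in the state $\hat U_m\ket\psi$, averaged over $\psi$. This is a quarter of the averaged quantum Fisher matrix of task $m$, and it may be singular. The matrix $F=\sum_mn_mF_m$ of the whole curriculum never is.

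\begin{lemma}\label{lem:fisher}
For every circuit, $\frac23\|S_m(a)\|_2^2\le a^\top F_ma\le\|S_m(a)\|_2^2$, and
\begin{equation}
F\succeq\frac{\min_mn_m}{6}\,I,\qquad \tr[F_MF^{-1}]\le\frac{45}{4}\sum_{l=1}^M\frac{Q}{t_l}.
\end{equation}
\end{lemma}

\begin{proof}
The inputs satisfy $\E\braket{\psi|P|\psi}\braket{\psi|P'|\psi}=3^{-|P|}\delta_{P,P'}$. Writing $\hat U_m^\dagger S_m(a)\hat U_m=\sum_{P\ne I}h_PP$ gives $a^\top F_ma=\sum_Ph_P^2(1-3^{-|P|})$. This proves the first claim, a form of the known comparison between product and Haar inputs~\cite{caro}. The $K_j$ of one layer are orthonormal, so
$|a|^2=\sum_l\|S_l(a)-S_{l-1}(a)\|_2^2\le4\sum_m\|S_m(a)\|_2^2$. This proves the second claim.

For the third, let $\mathcal E_l$ be the real span of the $K_j$ in layers $l,\dots,M$, with $\mathcal E_{M+1}=\{0\}$. Build an orthonormal basis of $\mathcal E_1$ from bases of the spaces $\mathcal E_l\cap\mathcal E_{l+1}^\perp$, each of dimension at most $15Q/2$. For a basis element $Y$, define $\beta_Y$ by $\beta_Y^\top a=\langle Y,S_M(a)\rangle$. Then $F_M\preceq\sum_Y\beta_Y\beta_Y^\top$. If $Y\perp\mathcal E_{l+1}$, then $\langle Y,S_m(a)\rangle=\beta_Y^\top a$ for every $m\ge l$, and hence
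$a^\top Fa\ge\frac23t_l(\beta_Y^\top a)^2$.
Taking $a=F^{-1}\beta_Y$ gives $\beta_Y^\top F^{-1}\beta_Y\le3/(2t_l)$. Summing over $Y$ finishes the proof.
\end{proof}

On each remaining example of task $m$, we apply Lemma~\ref{lem:grad} with $\ket\chi=\hat U_m\ket\psi$, the generators of the first $m$ layers, and $\mu=1/(6t_1)$. We pad the outcomes with zeros, add them over all tasks, and compute
\begin{equation}\label{eq:step}
\tilde\theta=F^{-1}\sum\hat g .
\end{equation}
Finally, we project $\tilde\theta$ onto the convex trust region of Eq.~\eqref{eq:trust} to obtain $\hat\theta$, and output $\hat V=U_M(\hat\theta)$. This is one natural-gradient step~\cite{stokes}, used in the manner of Le Cam's one-step estimator~\cite{vdv}. Each task is visited once, and only classical information passes between tasks.

\begin{theorem}\label{thm:minimax}
(a) There is a constant $c_2$ such that, if $N\ge2$ and $N\ge c_2G^2\log N$, this learner runs in time polynomial in $G$ and $T_1$ and satisfies
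\begin{equation}\label{eq:upper}
\E\,C(\hat V,V_M)=O\!\left(\Sigma+\frac{T_1}{N_M}\,\frac{G^3\log^2N}{N^2}\right)
\end{equation}
for every ansatz and every choice of gates.

(b) Consider the brickwork ansatz on a ring, with $Q$ divisible by $4$ and $M\le2^{Q/4}$. Let $N_1,\dots,N_{M-1}\ge0$ and $N_M\ge1$. For every learner that outputs a unitary $\hat V$, using any joint measurement and any amount of time, there are gates for which
\begin{equation}
\E\,C(\hat V,V_M)\ge\frac{\min\{1,\Sigma\}}{1536}.
\end{equation}
\end{theorem}

The two parts are proved in Appendices~\ref{app:upper} and~\ref{app:lower}. For any fixed proportions among the $N_m$, the second term of Eq.~\eqref{eq:upper} is of higher order, so the minimax risk is $\Theta(\Sigma)$ for large $N$.

\subsubsection*{More data for easy or hard tasks?}

We compare three allocations on the ring, for $M\ge2$. In each case $\Sigma$ dominates Eq.~\eqref{eq:upper} once $N/\log^2N$ exceeds a constant times $M^2G^2$. The statements therefore hold for losses $\epsilon$ below an inverse polynomial threshold.

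With $N$ examples for every task, the minimax risk is $\Theta(Q\log M/N)$. The same $N$ examples of the main task alone leave risk $\Omega(QM/N)$. The dependence on the depth thus falls from linear to logarithmic.

If auxiliary data are cheap, take $N_{M-1}=MN$ and $N$ examples for every other task. Then $\Sigma\le2Q/N$, while $\Sigma\ge Q/N_M$ for every allocation. Hence $\Theta(Q/\epsilon)$ examples of the main task are necessary and sufficient, at any depth.

If all data cost the same, take $N_M=MN$ and $N$ examples for every other task. Then $\Sigma\le Q/N$, so $O(G/\epsilon)$ examples suffice in total. Since $\Sigma\ge2G/T_1$ always, no allocation does better, including the one that spends everything on the main task. The exponential saving in time costs only a constant factor in data.

\section{Conclusion and Discussion}

A curriculum of truncated circuits makes every polynomial-depth circuit efficiently learnable from random product inputs. A successful order can be found from the data, provided the weights involve a trained model. The optimal loss is governed by Eq.~\eqref{eq:rate}: each layer contributes its number of parameters divided by the number of examples that contain it.

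These results have limits. They concern the task-based branch of Q-CurL and do not address the sample reweighting that Ref.~\cite{qcurl} uses for phase recognition. Our transfer class is the nested family in Eq.~\eqref{eq:tasks}, rather than the HS ball proposed there. We assume that the learner's own circuits are noiseless, and Lemma~\ref{lem:grad} is not a near-term procedure. Optimality is proved only beyond a polynomial sample size, and we do not know whether the rate $\Sigma$ is efficiently attainable at constant loss.

In Eq.~\eqref{eq:tasks}, each new layer acts on the input side. For growth on the output side, $V_m=W_mV_{m-1}$, Theorem~\ref{thm:game}(a) still holds if the learner may send $U^\dagger\ket\psi$ through the target. The output is then $EW_m\ket\psi$ with $E=W_mV_{m-1}U^\dagger W_m^\dagger$ and $D(E,I)=D(U,V_{m-1})$, which is the situation analyzed in Appendix~\ref{app:game}. Output-side growth without control of the inputs remains open.

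\appendix

\section{Limit on weights computed before training}\label{app:nogo}

We prove Proposition~\ref{prop:nogo}. We may assume $n\le d$, since otherwise the bound exceeds one. If example $i$ belongs to task $k$, put $\ket{\varphi_i}=X_k\ket{\psi_i}$. These states are independent and each averages to $I/d$. Their Gram matrix $\Gamma$ therefore satisfies $\E\|\Gamma-I\|_F^2=n(n-1)/d$.

The polar decomposition of the matrix with columns $\varphi_i$ gives orthonormal vectors $e_i$ with
\begin{equation}
\sum_i|\varphi_i-e_i|^2=\|\Gamma^{1/2}-I\|_F^2\le\|\Gamma-I\|_F^2 .
\end{equation}
The squared trace distance between $\bigotimes_i(V\varphi_i)^{\otimes\kappa}$ and $\bigotimes_i(Ve_i)^{\otimes\kappa}$ is
$1-\prod_i|\braket{e_i|\varphi_i}|^{2\kappa}\le\kappa\sum_i|\varphi_i-e_i|^2$.
The Haar average of the second state is the same state $\Omega$ for every orthonormal family. By convexity and Jensen's inequality, the data are within trace distance $n\sqrt{\kappa/d}$ of the uniform input descriptions tensored with $\Omega$. \qed

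\section{Error propagation in task-based Q-CurL}\label{app:game}

\begin{proof}[Proof of Lemma~\ref{lem:fit}]
Let $E=U^\dagger V'$, with its phase chosen so that $\tr E\ge0$. The measured state is $EW\ket\psi$. Write $E=I+Y$, so that $\|Y\|_2=\Delta$. Unitarity gives
\begin{equation}
Y=iH-\tfrac12Y^\dagger Y,\qquad H=\frac{E-E^\dagger}{2i},
\end{equation}
where $H$ is Hermitian and traceless and $\|H\|_2\le\Delta$. Let $h_b$ be the part of the Pauli expansion of $H$ supported on the pair $b$, and let $h=\sum_bh_b$.

\emph{Local estimates.} We have $\E\big[3^{|P|}\braket{\psi|P|\psi}\ket\psi\!\bra\psi\big]=P/d$, and $3^{|P'|}\braket{\varphi|P'|\varphi}$ is unbiased for the expectation of $P'$. The mean of Eq.~\eqref{eq:shadow} is therefore
$\gamma_b(P',P)=\langle P',EOE^\dagger\rangle$, where $O=w_bPw_b^\dagger$.
The samples are bounded by $81$. By Hoeffding's inequality, all estimates are within $\xi$ of their means with probability at least $1-\delta$. We condition on this event.

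Expand
\begin{equation}
EOE^\dagger=O+i[H,O]-\tfrac12\{Y^\dagger Y,O\}+YOY^\dagger .
\end{equation}
Each of the last two terms has inner product at most $\Delta^2$ in modulus with $P'$. Since $[O,P']$ is supported on $b$, we have $\langle P',[H,O]\rangle=\langle P',[h_b,O]\rangle$. Moreover, $\|h_b\|\le2\|h_b\|_2\le2\Delta$, so Taylor's theorem gives
$\|e^{ih_b}Oe^{-ih_b}-O-i[h_b,O]\|\le8\Delta^2$.
Every $\hat\gamma_b(P',P)$ is thus within $\eta=\xi+10\Delta^2$ of the corresponding coefficient of the unitary $e^{ih_b}w_b$. Hence $\hat\rho_b$ is within $4\eta$ of the Choi state of that unitary in Frobenius norm.

\emph{Rounding.} The top eigenvector gives the nearest rank-one projector, and the polar factor is the nearest unitary. Each step at most doubles the error. The distance between two unit vectors, minimized over a phase, is at most the Frobenius distance between their projectors. It follows that $D(\hat w_bw_b^\dagger,e^{ih_b})\le16\eta$.

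For small $c_0$, both unitaries lie, up to a phase, in a neighborhood of the identity of $\mathrm U(4)$ on which the logarithm is Lipschitz. Removing the trace of the logarithm gives $\hat w_bw_b^\dagger=e^{ix_b}$ up to a phase, with $x_b$ traceless and $\|x_b-h_b\|_2=O(\eta)$. Traceless operators on different pairs are orthogonal, so $x=\sum_bx_b$ satisfies
\begin{equation}\label{eq:xh}
\|x-h\|_2^2=O\big(Q(\xi^2+\Delta^4)\big).
\end{equation}

\emph{Global error.} Under the normalized trace, the eigenvalues of the $x_b$ are independent centered random variables, with variances $\|x_b\|_2^2$ and moduli at most $2\|x_b\|_2$. The fourth moment of their sum is at most $4\|x\|_2^4$. Hence $B=e^{ix}-I-ix$ obeys $\|B\|_2\le\frac12\|x^2\|_2\le\|x\|_2^2$. Also $\re\langle ix,Y\rangle=\langle x,H\rangle=\langle x,h\rangle$. For $\Delta\le1/8$,
\begin{align}
\|E-e^{ix}\|_2^2
&=\Delta^2+\|e^{ix}-I\|_2^2-2\re\langle ix+B,Y\rangle\nonumber\\
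&\le\Delta^2+\|x\|_2^2-2\langle x,h\rangle+2\Delta\|x\|_2^2\nonumber\\
&=\Delta^2-(1-2\Delta)\|x\|_2^2+2\langle x,x-h\rangle\nonumber\\
&\le\Delta^2-\tfrac12\|x\|_2^2+4\|x-h\|_2^2 .
\end{align}
Since $D(U\hat W,V'W)=D(e^{ix},E)$, Eq.~\eqref{eq:xh} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Take $\xi^2$ to be a sufficiently small constant times $\min\{G^{-2},\epsilon/G\}$.

(a) Apply Lemma~\ref{lem:fit} to each task with failure probability $\delta/M$. Let $\Delta_m=D(\hat U_m,V_m)$, with $\Delta_0=0$, and write $\hat W_l=e^{ix_l}W_l$ up to a phase. We claim that
\begin{equation}\label{eq:induct}
\Delta_m^2+\frac12\sum_{l\le m}\|x_l\|_2^2\le2c_1Qm\xi^2\le4c_1G\xi^2 .
\end{equation}
Suppose this holds for $m-1$. Because $G\xi$ is small, $\Delta_{m-1}^2\le\xi\le c_0^2$. The lemma then applies, and its last term is at most $2c_1Q\xi^2$. This proves the claim, and $C(\hat U_M,V_M)\le\Delta_M^2\le\epsilon$.

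For a corrupted output and $P\ne I$, Eq.~\eqref{eq:shadow} has mean zero. Corruption therefore changes the mean of $\hat\rho_b$ from its clean value $\rho_b$ to $(1-p)\rho_b+pI/16$. The map $\hat\rho_b\mapsto(\hat\rho_b-pI/16)/(1-p)$ undoes this change and preserves the top eigenvector. Estimating the coefficients to accuracy $(1-p)\xi$ thus gives the same guarantee.

(b) We first compute the mean of the weight. On one qubit with $\ket\psi\!\bra\psi=(I\pm P)/2$, the observable with values $1$ and $-1/2$ is $(I\pm3P)/4$. The average of the tensor product of these two operators is $\frac18\sum_PP\otimes P$, where the sum includes the identity. For $X=(U\hat W)^\dagger V$ on $Q$ qubits, it follows that
\begin{equation}
\E\left(-\tfrac12\right)^{|z|}=8^{-Q}\sum_P\tr[PXPX^\dagger]=|\tr X|^2/d^2 .
\end{equation}
With $O(\xi^{-4}\log(LM/\delta))$ examples per candidate, all $L^2M$ weights are within $\xi^2$ of their means with probability at least $1-\delta/2$.

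Now let $\Delta_m$ be the distance from $V_m$ of the depth-$m$ model stored for $\cT_m$. One of its candidates starts from the depth-$(m-1)$ model stored for $\cT_{m-1}$. Apply Lemma~\ref{lem:fit} to that candidate with failure probability $\delta/(2M)$. The loss of the selected candidate is larger by at most $2\xi^2$. Since $D^2$ has slope at most $2$ as a function of $C\le3/4$,
\begin{equation}
\Delta_m^2\le\Delta_{m-1}^2+c_1Q(\xi^2+\Delta_{m-1}^4)+4\xi^2 .
\end{equation}
The induction of part (a) gives $\Delta_M^2\le(2c_1Q+4)M\xi^2\le\epsilon$. Each task supplies data for $LM$ candidates, which gives the stated count.
\end{proof}

\section{Construction of the single-copy gradient measurement}\label{app:grad}

We prove Lemma~\ref{lem:grad}. Let $\Gamma=A^\dagger A$ and $\mu'=\mu/24$. Hadamard tests on the given circuits, which consume no data, produce a Hermitian estimate of $\Gamma$ with operator-norm error at most $\mu'$. This takes polynomial time and fails with probability at most $\delta/2$. Adding $2\mu'I$ gives a known matrix $\Lambda$ with
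$\Gamma+\mu'I\preceq\Lambda\preceq\Gamma+3\mu'I$.

\emph{Compression.} Define a map into a register with basis $\ket0,\dots,\ket J$ by
\begin{equation}
B=\ket0\!\bra\chi+\Lambda^{-1/2}A^\dagger ,
\end{equation}
where the second term maps into the span of $\ket1,\dots,\ket J$. Since $A^\dagger\ket\chi=0$, we have $BB^\dagger=1\oplus\Lambda^{-1/2}\Gamma\Lambda^{-1/2}\preceq I$.

The projector $I-\ket\chi\!\bra\chi$ is the average of the identity and an efficiently implementable reflection. Hence $B$ is a known linear combination of $O(J^2)$ operators $\ket j\!\bra\varphi$ with efficiently preparable $\ket\varphi$. Each is block-encoded by undoing the preparation of $\ket\varphi$, projecting the system onto the zero state, and writing $j$ in the register. A linear combination of these unitaries block-encodes $B/\alpha$, where we may take $\alpha=3+J^2/\sqrt{\mu'}$.

We now use uniform singular value amplification~\cite[Theorem~30 of the arXiv version]{gslw}. Given a block-encoding of $B/\alpha$ with $\|B\|\le1$ and $\alpha>2$, it block-encodes $B/2$ to operator-norm error $\delta'$, using the given encoding and its inverse $O(\alpha\log(\alpha/\delta'))$ times. We take $\delta'$ to be a small multiple of $\delta$ and analyze the exact encoding.

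\emph{Measurement.} Apply the encoding to $\ket\phi$ and output $\hat g=0$ if the projection fails. Otherwise the register holds the unnormalized vector $z=B\ket\phi/2$, with $|z|\le1/2$. Pad the register to a dimension $J'$ that is a power of two. Measure it in the Hadamard basis multiplied entrywise by independent uniform phases from $\{\pm1,\pm i\}$. Write the observed basis vector as $u/\sqrt{J'}$, and output
\begin{equation}
\hat g=4\re\big[\bar u_0\,\Lambda^{1/2}(u_1,\dots,u_J)^\top\big].
\end{equation}

Let $\E_0$ denote the uniform average over $u\in\{\pm1,\pm i\}^{J'}$. Each of the $J'$ basis vectors has this distribution before the measurement. An output $f(u)$, set to zero on failure, therefore has mean $\E_0[f(u)|u^\dagger z|^2]$. For $j\ge1$, independence of the entries gives $\E_0[u_j\bar u_0|u^\dagger z|^2]=z_j\bar z_0$. Substituting $z=B\ket\phi/2$ yields the stated mean.

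For every vector $v$, we have $\E_0|v^\dagger u|^4=2|v|^4-\sum_j|v_j|^4\le2|v|^4$. The Cauchy-Schwarz inequality now gives
\begin{equation}
\E\,(a^\top\hat g)^2\le16\cdot2\,|\Lambda^{1/2}a|^2|z|^2\le8\,a^\top\Lambda a\le8|Aa|^2+\mu|a|^2 .
\end{equation}
This proves the lemma. \qed

\section{Upper bound on the minimax risk}\label{app:upper}

We prove Theorem~\ref{thm:minimax}(a). The first stage satisfies Eq.~\eqref{eq:induct} with $\xi^2=\Theta(\log N/N)$, except with probability $N^{-2}$. Since $C\le1$, failure adds at most $N^{-2}$ to the risk. We condition on a successful first stage, which is independent of the remaining examples.

Put $r^2=64c_1G\xi^2$ and $s=\sqrt{15G}\,r$. For large $c_2$ we have $s\le1/2$. Let $\theta^*$ collect the Pauli coefficients of $x_1,\dots,x_M$. Then $V_m=U_m(\theta^*)$ up to a phase, and Eq.~\eqref{eq:induct} gives $|\theta^*|\le r/2$ and $D(\hat U_m,V_m)\le r/4$. The trust region is
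\begin{equation}\label{eq:trust}
\mathcal K=\{\theta:\ |\theta|\le r,\ \ \theta^\top F_m\theta\le r^2\ \text{for all }m\}.
\end{equation}
We take $\hat\theta$ to be a point of $\mathcal K$ nearest to $\tilde\theta$ in the seminorm $|a|_M=(a^\top F_Ma)^{1/2}$.

\emph{Linearization.} Let $|\theta|\le r$, and write $E_m=e^{-ik_1}\cdots e^{-ik_m}=I-iS_m+R_m$. Since $\sum_l\|k_l\|\le\sum_j|\theta_j|\le s$, we have $\|E_m-I\|\le s$.

For $t\in[0,1]$, set $S(t)=S_{l-1}+tk_l$ and $R(t)=E_{l-1}e^{-itk_l}-I+iS(t)$. Differentiation gives $R'=-iRk_l-Sk_l$, so
$(Re^{itk_l})'=-Sk_le^{itk_l}$.
By convexity, $\|S(t)\|_2\le\max_l\|S_l\|_2$. Integrating and summing over the layers yields
\begin{equation}\label{eq:rem}
\|R_m(\theta)\|_2\le s\max_l\|S_l(\theta)\|_2 .
\end{equation}

At $\theta^*$, the traceless part of $E_m$ has norm $C(\hat U_m,V_m)^{1/2}\le r/4$. Thus $\|S_m\|_2\le r/4+\frac12\max_l\|S_l\|_2$ for all $m$, which implies
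\begin{equation}\label{eq:star}
\|S_m(\theta^*)\|_2\le r/2,\qquad\|R_m(\theta^*)\|_2\le sr/2 .
\end{equation}
In particular, $\theta^*\in\frac12\mathcal K$. By Lemma~\ref{lem:fisher} and Eq.~\eqref{eq:rem}, $\|R_M(\theta)\|_2\le2sr$ throughout $\mathcal K$.

\emph{Bias.} For an example of task $m$, the data state is $\ket\phi=E_m(\theta^*)\ket\chi$ up to an irrelevant phase. Pad the matrix $A$ of Lemma~\ref{lem:grad} with zero columns. Then $\E_\psi\re A^\dagger A=F_m$, and
$A^\dagger\ket\phi=A^\dagger A\theta^*+A^\dagger R_m\ket\chi$.
The overlap $\braket{\phi|\chi}$ has modulus at most $1$ and is within $s$ of $1$. Hence
\begin{equation}
\big|a^\top\E[\hat g\,|\,\psi]-a^\top\re(A^\dagger A)\theta^*\big|\le|Aa|\,\big(s|A\theta^*|+|R_m\chi|\big).
\end{equation}
Average over $\psi$, using the Cauchy-Schwarz inequality, $\E|R_m\chi|^2=\|R_m\|_2^2$, and Eq.~\eqref{eq:star}. We obtain $\E\hat g=F_m\theta^*+b_m$ with $|a^\top b_m|\le sr\,(a^\top F_ma)^{1/2}$.

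For $b=\sum_mn_mb_m$, a second use of the Cauchy-Schwarz inequality gives $|a^\top b|\le sr\,(t_1a^\top Fa)^{1/2}$. Therefore $b^\top F^{-1}b\le t_1s^2r^2$. The bias of $\tilde\theta$ is $F^{-1}b$, and $F_M\preceq F/n_M$, so
$|F^{-1}b|_M^2\le t_1s^2r^2/n_M$.

\emph{Variance.} The outcomes are independent. By Lemmas~\ref{lem:grad} and~\ref{lem:fisher}, the covariance of their sum is at most $8F+\mu t_1I\preceq9F$. Consequently,
\begin{equation}\label{eq:mse}
\E\,|\tilde\theta-\theta^*|_M^2\le9\tr[F_MF^{-1}]+\frac{t_1}{n_M}s^2r^2 .
\end{equation}

\emph{Final loss.} Since $\theta^*\in\mathcal K$, the triangle inequality gives $|\hat\theta-\theta^*|_M\le2|\tilde\theta-\theta^*|_M$. Thus
\begin{equation}
C(\hat V,V_M)\le\big(\|S_M(\hat\theta-\theta^*)\|_2+4sr\big)^2\le12\,|\tilde\theta-\theta^*|_M^2+32s^2r^2 .
\end{equation}
Here $s^2r^2=15Gr^4=O(G^3\log^2N/N^2)$. Equation~\eqref{eq:mse}, Lemma~\ref{lem:fisher}, and $T_l/2\le t_l\le T_l$ now give Eq.~\eqref{eq:upper}.

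\emph{Running time and precision.} The entries of $F_m$ depend only on the learned circuit. They can be estimated to any inverse polynomial accuracy by Hadamard tests on inputs that the learner samples itself, and the estimates can be made positive semidefinite.

We have $F\succeq I/6$, and every $|\hat g|$ is bounded by a polynomial in $G$. Errors in the $F_m$ are therefore amplified by at most a polynomial in $G$ and $T_1$, both in Eq.~\eqref{eq:step} and in the objective of the projection. Because $\theta^*\in\frac12\mathcal K$, it remains feasible under such errors. The projection is a convex program over a set that lies between the balls of radii $r/\sqrt{15G}$ and $r$, so it can be solved to inverse polynomial additive accuracy in polynomial time. Finally, we use Lemma~\ref{lem:grad} with $\delta=T_1^{-3}$. With polynomial effort, all these approximations together change the risk bound by at most a constant factor and an additive $O(N^{-2})$. \qed

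\section{Lower bound on the minimax risk}\label{app:lower}

We prove Theorem~\ref{thm:minimax}(b) by Assouad's method~\cite{tsybakov}. We first construct a brickwork circuit in which the parameters of different layers have orthogonal effects.

\emph{A circuit with distinct parities.} Layer $l$ acts at time $M-l+1$. Label the ring so that the pairs at time $1$ are $(1,2),(3,4),\dots$, and put a SWAP in every gate. The $Q/2$ bits $a_j$ that start on odd sites move in one direction, and the $Q/2$ bits $b_i$ that start on even sites move in the other. Each $b$ wire meets all the $a$ wires in a fixed order, once in every round of $Q/2$ time steps.

At a meeting we may also apply a CNOT from the $a$ wire to the $b$ wire. The $a$ wires keep their values. The wire that started with $b_i$ carries $b_i+\sum_j\alpha_ja_j$ modulo $2$, where we index the $a_j$ in the order of meeting. Initially $\alpha=0$. In round $\varrho=1,2,\dots$, and for $q=1,\dots,Q/4$, we use the following rule. At meeting $2q-1$ we flip $\alpha_{2q-1}$. At meeting $2q$ we set $\alpha_{2q}$ to the $q$th least significant bit of $\varrho$.

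The vector $\alpha$ just after meeting $2q-1$ of round $\varrho$ determines both $q$ and $\varrho$. Indeed, $q$ is the length of the initial constant run of $\alpha_1,\alpha_3,\dots$. The even entries hold the lowest $q-1$ bits of $\varrho$ and the remaining bits of $\varrho-1$. The former determine the lowest $q-1$ bits of $\varrho-1$, and $\varrho-1<M\le2^{Q/4}$. Hence the parities carried by the $b$ wires just after the odd times are all distinct and nonzero.

At every odd time, we append a rotation $e^{-i\theta_jZ}$ on each $b$ wire, inside the gate just applied. This places $Q/2$ parameters in each layer $l\equiv M\pmod2$, and
\begin{equation}
V_M(\theta)=V_M(0)\,e^{-if},\qquad f=\sum_j\theta_jZ_j ,
\end{equation}
where the $Z_j$ are distinct nonidentity products of Pauli $Z$ operators.

\emph{The prior.} Put $\lambda=\frac1{24}\min\{1,1/\Sigma\}$. For a parameter in layer $l$, let $\theta_j=\pm\tau_j$ with independent uniform signs and $\tau_j^2=\lambda/T_l$. Since $1/T_l$ is nondecreasing in $l$, the total $\nu=\sum_j\tau_j^2$ satisfies
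\begin{equation}\label{eq:nu}
\lambda\Sigma/4\le\nu\le\lambda\Sigma/2\le1/48 .
\end{equation}

Flipping the sign of $\theta_j$ leaves the tasks $m<l$ unchanged. It multiplies each other target by $e^{\pm2i\tau_jH}$ for a Hermitian unitary $H$. For any fixed inputs, the two joint data states thus have squared overlap at least $(\cos2\tau_j)^{2T_l}\ge1-4\lambda$. Their trace distance is at most $2\sqrt\lambda\le1/2$, so any guess of the sign is wrong with probability at least $1/4$. Every estimator $\hat\theta$ therefore obeys
\begin{equation}\label{eq:assouad}
\E\,|\hat\theta-\theta|^2\ge\nu/4 .
\end{equation}

\emph{From parameters to the loss.} Let $X=V_M(0)^\dagger\hat V$ and $Y=e^{-if}=I-if+B$, so that $\|B\|_2\le\frac12\|f^2\|_2$. We denote the Pauli coefficients of an operator at $I$ and $Z_j$ by the subscripts $0$ and $j$. The loss is half the squared Frobenius distance between the projectors onto the coefficient vectors of $X$ and $Y$. Keeping only the entries $(j,0)$ and $(0,j)$ gives
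\begin{equation}
C(\hat V,V_M)\ge\sum_j|X_j\bar X_0-Y_j\bar Y_0|^2 .
\end{equation}
We have $Y_j\bar Y_0+i\theta_j=B_j+Y_j\bar B_0$. As a vector indexed by $j$, this has norm at most $2\|B\|_2\le\|f^2\|_2$. The estimator $\hat\theta_j=-\operatorname{Im}(X_j\bar X_0)$ thus satisfies
$|\hat\theta-\theta|^2\le2C(\hat V,V_M)+2\|f^2\|_2^2$.

Each diagonal entry of $f$ is a sum of the $\tau_j$ with independent signs, so $\E\|f^2\|_2^2\le3\nu^2$. Together with Eqs.~\eqref{eq:nu} and~\eqref{eq:assouad}, this gives
\begin{equation}
\E\,C(\hat V,V_M)\ge\frac\nu8-3\nu^2\ge\frac{\nu}{16}\ge\frac{\min\{1,\Sigma\}}{1536}.
\end{equation}
The bound holds on average over the signs, and hence for some choice of them. \qed

\end{document}
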